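\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Proof of Re-entrant Layer-by-Layer Etching in a Site-Selective
Solid-on-Solid Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that site-selective etching combined with a step-edge barrier
produces re-entrant layer-by-layer removal in an atomistic model. For
suitable parameters, and to any prescribed accuracy over any prescribed
number of layers, the anti-Bragg intensity oscillates with full
amplitude at high temperatures, decays exponentially at intermediate
temperatures, and recovers its full amplitude at low temperatures. The
low-temperature oscillations need no surface diffusion and persist on
arbitrarily large substrates. Their origin is the exponential growth of
vacancy islands, which gives every layer a long and sharply defined
incubation time.
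\end{abstract}

\maketitle

Diffraction oscillations allow atomic layers to be counted as they are
grown or removed, so the conditions for their existence matter wherever
thickness must be controlled on this scale. Cooling a substrate usually
destroys them. Kunkel {\it et al.}~\cite{kunkel} found, however, that
they return on further cooling during growth on Pt(111), and Kaneko
{\it et al.}~\cite{kaneko} discovered the same sequence in the etching
of GaAs(001) by AsBr$_3$. The latter authors ascribed it to the
preferential removal of weakly bound atoms together with a barrier to
interlayer hopping, and supported this view with simulations. Our
understanding of such transitions rests on
simulations~\cite{kaneko,smil}, on theories of second-layer
nucleation~\cite{second}, and on scaling arguments for the damping of
the oscillations~\cite{damp}. In these treatments long-lived
oscillations require a long diffusion length or artificial noise
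reduction. Nucleation followed by step motion at constant speed is not
enough, because both rates can be scaled out of that polynuclear
model~\cite{png}, leaving a damping that no parameter can reduce.

In this Letter we derive all three regimes from the stochastic dynamics
of a two-dimensional lattice model. We know of no earlier proof of
re-entrance in etching or growth. The effect obtained is also stronger
than the one in Ref.~\cite{kaneko}, where the low-temperature removal
was only approximately layer-by-layer and the simulated kinematic
intensity kept oscillating at intermediate temperatures. We show that
the oscillations can be lost completely and then recovered completely,
for as many periods as desired. The main step is to extend to many
layers a sharp threshold that Bollob\'as {\it et al.}~\cite{bgmrs}
established for one.

The substrate is an initially flat solid-on-solid crystal on an
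$N\times N$ periodic square lattice. Let $d_x$ be the depth of column
$x$ and $j_x$ the number of its neighbors that are deeper, so that its
top atom has $4-j_x$ lateral bonds. This atom is given the
bond-counting reactivity
\begin{equation}
r_x=\epsilon^{\,1-j_x},\qquad 0<\epsilon\le1 .
\label{r}
\end{equation}
Etchant molecules land on each site at rate $F$. Each removes one top
atom from the $L\times L$ square centered on its landing site ($L$
odd), chosen with probability proportional to $r_x$. The mean depth is
therefore $\theta=Ft$ whatever the morphology. The limit
$\epsilon\to0$ at fixed $L$ is the lowest-coordination rule of
Ref.~\cite{kaneko}, whose authors noted that both the search range and
the selectivity should depend on the etchant.

Top atoms hop to neighboring columns at the rate $k_0e^{-E/k_BT}$, with
\begin{equation}
E=E_S+\tfrac12\left[n_1+(n_1-n_2)_+\right]E_N+\chi E_B .
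\label{hop}
\end{equation}
Here $n_1$ and $n_2$ count lateral bonds before and after the hop, and
$a_+=\max(a,0)$. The first two terms are those of Ref.~\cite{kaneko}.
For the step-edge barrier we take the simplest form: $\chi=1$ if the
atom changes layer and $\chi=0$ otherwise. To prevent jamming at
multilayer steps, we also let the exposed stack of atoms at such a step
slide onto the adjacent column. No atom changes layer in this move. Its
rate is given by Eq.~(\ref{hop}), with the bonds of the whole stack
counted, times an arbitrary fixed factor in $(0,1]$. The barriers for
any move and its reverse differ by $(n_1-n_2)E_N$, so migration obeys
detailed balance with the energy $E_NS/2$, where
$S=\sum_{\langle xy\rangle}|d_x-d_y|$ is the total step length.

We monitor the probability $p_k(\theta)$ that a column has depth $k$,
using the norm $\|p\|=\sum_k|p_k|$. The kinematic anti-Bragg intensity
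is $I=[\sum_k(-1)^kp_k]^2$. The two familiar extremes~\cite{cohen} are
ideal layer-by-layer removal and Poisson removal:
\begin{align}
p^{\rm L}_k&=(1-|\theta-k|)_+ , &
I&=[1-2(\theta-\lfloor\theta\rfloor)]^2,\\
p^{\rm P}_k&=e^{-\theta}\theta^k/k! , & I&=e^{-4\theta}.
\end{align}
With $\lambda=\ln(k_0/F)$, define
\begin{equation}
T_1=\frac{E_S}{k_B\lambda},\qquad T_2=\frac{E_S+E_B}{k_B\lambda}.
\label{T12}
\end{equation}
In units of $F$, the rates of in-layer and interlayer moves are then
proportional to, and bounded by, $D=e^{\lambda(1-T_1/T)}$ and
$D_B=e^{\lambda(1-T_2/T)}$, respectively.

Our first result is the following. {\it Fix a thickness $\Theta$, an
accuracy $\delta>0$, and temperatures $0<T_1<T_2<T_3$. Take $\epsilon$
sufficiently small and then $L$, $N$, and $E_N$, in this order,
sufficiently large. Then for every $\theta\le\Theta$,}
\begin{equation}
\limsup_{\lambda\to\infty}\|p(\theta)-p^*(\theta)\|\le\delta,\qquad
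p^*=\begin{cases}
p^{\rm L}, & T_2<T<T_3,\\
p^{\rm P}, & T_1<T<T_2,\\
p^{\rm L}, & 0<T<T_1 .
\end{cases}
\label{main}
\end{equation}
The intensity thus follows the corresponding ideal curve to within
$2\delta$.

For the re-entrant regime we obtain more. Put
$\tau=\frac14\ln(1/\epsilon)$. {\it For small $\epsilon$, every
$N\ge\max(L,3\epsilon^{-4})$, and all $E_N,E_B\ge0$,}
\begin{equation}
\|p(\theta)-p^{\rm L}(\theta)\|\le\frac{C}{\ln^2\tau}
+K\left(\frac1L+D\right)
\quad\text{for}\quad\theta\le\frac{\tau}{14\ln\tau}.
\label{low}
\end{equation}
Throughout, $C$ denotes absolute constants and $K$ denotes constants
depending only on $\epsilon$. The bound does not involve $N$, so these
oscillations are not a finite-size effect.

We treat the regimes in order of decreasing temperature. In the upper
two, $N$ and $E_N$ are fixed as $\lambda\to\infty$, and the fast moves
equilibrate the surface between arrivals. To see this, start an
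irreducible chain with reversible distribution $\pi$ from a state
$\eta$. After a time $v$, its density $f$ relative to $\pi$ satisfies
$\pi(f^2)\le1/\pi(\eta)$ and has a Dirichlet form of at most
$1/[2v\pi(\eta)]$. If all the rates diverge, the difference of $f$
across every allowed move must vanish, so $f\to1$ in $L^1(\pi)$. We
apply this to each interval between arrivals in turn. The number $M$ of
arrivals is Poisson distributed with mean $N^2\theta$.

At high temperatures ($T>T_2$) all moves are fast, and the surface
attains the Gibbs distribution at fixed $\sum_xd_x=M$. For large
$E_N/k_BT_3$ this is concentrated on the minimizers of $S$, which we
now show to be nearly confined to two layers. Let $x_k$ be the fraction
of columns with $d_x\ge k$, and put
$\gamma(x)=\min\{2,4\,{\rm dist}(x,\mathbb Z)^{1/2}\}$. A set of area
$xN^2$ has a boundary of length at least $N\gamma(x)$~\cite{iso}.
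Since $S$ is the sum of the boundary lengths of the sets
$\{d_x\ge k\}$, we have $S\ge NG$, where $G=\sum_k\gamma(x_k)$. On the
other hand, a single near-square or stripe on a flat surface has
$S\le N\gamma(M/N^2)+4$. The function $\gamma^2$ is periodic and
subadditive. If $\gamma_*$ is the largest term of $G$, a minimizer
therefore obeys
\begin{equation}
G-\frac4N\le\gamma(M/N^2)\le\Big[\sum_k\gamma(x_k)^2\Big]^{1/2}
\le\sqrt{G\gamma_*}\le\frac{G+\gamma_*}{2}.
\end{equation}
Hence $G-\gamma_*\le8/N$. With one value of $k$ omitted, the distances
of the $x_k$ from $\{0,1\}$ then sum to at most $4/N^2$. As $x_k$
decreases with $k$, the depth histogram is within $C/N^2$ of
$p^{\rm L}(M/N^2)$. Finally, $M/N^2$ has mean $\theta$ and variance
$\theta/N^2$, and
$\|p^{\rm L}(\theta)-p^{\rm L}(\theta')\|\le2|\theta-\theta'|$. This
proves the first line of Eq.~(\ref{main}).

At intermediate temperatures ($T_1<T<T_2$) we use an inequality that
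holds for all parameters. In-layer moves merely exchange two depths and
leave the histogram unchanged. A molecule whose square is flat changes
the histogram just as if it had reacted where it landed. The square
contains a step with probability at most $L^2\rho$, where
$\rho=\langle S\rangle/N^2$ is the step density. Interlayer hops occur
at a rate of at most $4D_B$ per site. Consequently
$dp_k/d\theta=p_{k-1}-p_k+e_k$ with $\|e\|\le4L^2\rho+16D_B$. The
evolution without $e$ does not increase the norm, so
\begin{equation}
\|p(\theta)-p^{\rm P}(\theta)\|\le
4L^2\int_0^\theta\rho\,d\theta'+16D_B\theta .
\label{mid}
\end{equation}

In the present regime $D_B\to0$, so with probability tending to one no
interlayer hop occurs, and we may delete these hops. Exchanges of
neighboring columns generate every permutation. Since $D\to\infty$, the
surface attains the Gibbs distribution over the rearrangements of its
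columns. Suppose that $m_k$ columns have depth at least $k$. Filling
successive L-shaped shells of a square in order of decreasing depth
gives $S\le\sum_{k\ge1}4\lceil\sqrt{m_k}\,\rceil\le8\sum_{k\ge1}\sqrt{m_k}$.
A column followed through its exchanges is etched at a rate of at most
$L^2F$. Thus $\langle m_k\rangle\le N^2q_k$, where $q_k$ is the
probability that a Poisson variable of mean $L^2\Theta$ is at least
$k$. The mean thermal excess of $S$ over its minimum is below 1 for
large $E_N/k_BT_3$, by dominated convergence with $S\le4M$. It follows
that
\begin{equation}
\limsup_{\lambda\to\infty}\rho\le
\frac8N\sum_{k\ge1}\sqrt{q_k}+\frac1{N^2}.
\end{equation}
The sum converges and is independent of $N$, so Eq.~(\ref{mid}) gives
the second line of Eq.~(\ref{main}). Migration has made the steps too
sparse for the etchant to find, as proposed in Ref.~\cite{kaneko}.

At low temperatures ($T<T_1$) we have $D\to0$, and the third line of
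Eq.~(\ref{main}) follows from Eq.~(\ref{low}). To prove the latter we
first study the {\it free model}, in which nothing migrates and each
top atom is removed at the rate $r_x$ in a time variable $s$. This is
the classical model of an evaporating Kossel crystal~\cite{gilmer},
without redeposition. Let $d(s)$ be the depth at the origin, and put
$s_+=\tau+\ln\tau$ and $s_-=\tau-12\ln\tau$. {\it For small $\epsilon$
and every integer $1\le n\le\tau$, on the infinite lattice or for
$N\ge3\epsilon^{-4}$,}
\begin{align}
\big\langle[\,n-d(ns_+)\,]_+\big\rangle&\le C/\ln^2\tau,\label{late}\\
\big\langle[\,d(ns_-)-n+1\,]_+\big\rangle&\le C/\tau^4.\label{early}
\end{align}
Layer $n$ is thus nearly intact at time $ns_-$ and nearly gone at time
$ns_+$.

The picture behind these bounds is simple. A rectangular vacancy island
starts new rows at a rate equal to its perimeter and completes them
quickly, so its area grows as $e^{4s}$. The exposed fraction of the
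next layer, of order $\epsilon e^{4s}$, stays small for a time $\tau$
and then rises to unity in a time of order one. For a single layer,
models of this kind were analyzed in Refs.~\cite{ks,ds}. Bollob\'as
{\it et al.}~\cite{bgmrs} proved that with the rates $\epsilon$, $1$,
and $1/\epsilon$ for $j=0$, $j=1$, and $j\ge2$, the origin is removed
at time $[1+o(1)]\tau$ with probability tending to one. We borrow their
row-by-row construction and their use of the semiperimeter. The new
difficulty is that islands nucleate inside islands. The resulting deep
pits have a head start, and we must show that they do not overrun the
later layers.

Give each site an independent Poisson process of points $(s,u)$, with
unit density in $s>0$, $0<u<\epsilon^{-3}$. A point at $x$ removes the
top atom if $u\le r_x$. Points with $u\le\epsilon$ act in any
environment and will be called {\it terrace points}. Because $r_x$
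increases with $j_x$, two surfaces driven by the same points remain
ordered, and ignoring points can only reduce the depths. Influence
travels along paths of neighboring sites that carry points in
chronological order. The mean number of such paths with $m$ points that
reach a given site by time $s$ is at most
\begin{equation}
(4s/\epsilon^3)^m/m!\,.
\label{cone}
\end{equation}
We write $\xi=\epsilon^{-1/2}=e^{2\tau}$, which is the scale of the
island spacing.

To prove Eq.~(\ref{late}), take a square of side $b=\lceil\xi\rceil$
containing the origin and ignore all points except those used as
follows. Wait for a terrace point in the central square of side $b/3$,
which arrives at a rate of at least $1/10$. Enlarge the resulting
rectangular island one row at a time. When its width plus height is
$m$, a row is started at rate $2m$ and is then completed atom by atom
at rate $1/\epsilon$. Continue until $m=\lfloor b/4\rfloor$. Next add
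rows only along the two longer sides until the island spans the square,
and then along the other two until it fills the square. These rows
number at most $2b$, and each is started at a rate of at least $b/9$.
Repeat the procedure for the next layer.

The time per layer is stochastically bounded by a sum of independent
exponential variables: one of rate $1/10$, one of rate $2m$ for each
$2\le m\le b/4$, $2b$ of rate $b/9$, and $b^2$ of rate $1/\epsilon$.
This sum has mean $\frac12\ln b+O(1)=\tau+O(1)$ and variance $O(1)$,
and different layers are independent. By Chebyshev's inequality, for
$1\le k\le n$,
\begin{equation}
{\rm Prob}[d(ns_+)<k]\le\frac{Ck}{[\,n(\ln\tau-C)+(n-k)\tau\,]^2}.
\end{equation}
Summing over $k$ gives Eq.~(\ref{late}).

The proof of Eq.~(\ref{early}) involves only times $s\le\tau^2$. Call a
probability {\it negligible} if it is smaller than every power of
$\epsilon$, as are $e^{-\tau^2}$ and $1/\lfloor\tau\rfloor!$. The depth
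is bounded by a Poisson variable of mean $\tau^2/\epsilon^3$, so by the
Cauchy--Schwarz inequality such events do not affect
Eq.~(\ref{early}). By Eq.~(\ref{cone}) we may therefore ignore all
points outside a box of radius $\epsilon^{-4}$ about the origin.
Negligible probabilities may also be summed over all positions in this
box.

We compare the surface with a single-layer set $A$, initially empty and
driven by the same points. A site with $j$ neighbors in $A$ joins it at
a point with $u\le\epsilon^{1-j}$. Following Aizenman and
Lebowitz~\cite{al}, regard the sites of $A$ as unit rectangles, and
repeatedly merge two rectangles at lattice distance at most 2 into the
smallest rectangle containing both. The final rectangles, which do not
depend on the order of merging, will be called {\it frames}. Let $\phi$
denote width plus height. A merger never increases the sum of $\phi$,
and a site outside all frames has at most one neighbor in $A$. The sum
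can therefore grow in only two ways. A {\it birth} is a terrace point
outside all frames, and creates a rectangle with $\phi=2$. An
{\it advance} is any other addition outside the frames. It raises the
$\phi$ of one frame by 1 and occurs at a rate of at most $2\phi$.
Either event may trigger mergers.

We need one consequence of this construction~\cite{al}. Suppose that a
frame with $\phi\ge m\ge3$ is formed from frames that all had $\phi<m$.
The first rectangle to reach $m$ in the sequence of mergers has
$\phi\le2m$. Hence, just before the event, {\it some square of side
$2m$ contained constituent frames whose values of $\phi$ summed to at
least $m-2$}. We refer to this as the merger criterion.

The deeper layers are tracked by marking and erasing frames. A terrace
point that falls inside an unmarked frame is a {\it flag}, and a frame
is {\it marked} if it contains a flag. Divide time into stages of
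length $s_-$. At the end of each stage, erase from $A$ the contents of
every unmarked frame. We claim that throughout stage $n$,
\begin{equation}
d_x\ge n\ \Rightarrow\ x\in A,\qquad
d_x\ge n+1\ \Rightarrow\ x\text{ lies in a marked frame}.
\label{dom}
\end{equation}
Both statements hold at $s=0$. When $d_x$ passes from $n-1$ to $n$, all
deeper neighbors of $x$ are in $A$, so the same point puts $x$ in $A$.
When $d_x$ passes from $n$ to $n+1$, $x$ is already in $A$. Either the
point is a terrace point, which leaves the frame of $x$ marked, or $x$
has a deeper neighbor, which lies in a marked frame that must also
contain $x$. At the end of the stage all sites with $d_x\ge n+1$
survive the erasure, so Eq.~(\ref{dom}) carries over to stage $n+1$.

The sizes of the frames are controlled by the quantities
\begin{equation}
\ell=\lceil\xi\tau^{-20}\rceil,\quad
\Lambda=\lceil\xi\tau^{7}\rceil,\quad
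\nu=\tau^{17},\quad w=\xi^{-1}\tau^{-3}.
\end{equation}
Each of the next four statements holds everywhere in the box and for
all $s\le\tau^2$, except with negligible probability. In proving each
one we stop the process if an earlier one fails.

(i) {\it Every unmarked frame has $\phi<\ell$.} Fix a stage and a
square of side $2\ell$, and sum $\phi$ over the unmarked frames
contained in the square. The sum starts at zero. It is dominated by a
population in which every individual divides at rate 2 and every
terrace point in the square supplies two immigrants. The mean number of
these points is below 1, so more than $\tau$ occur with negligible
probability. The family of one immigrant is geometrically distributed
with mean at most $e^{2s_-}=\xi\tau^{-24}$, and it exceeds
$\xi\tau^{-22}$ with probability $O(e^{-\tau^2})$. The sum thus stays
below $2\xi\tau^{-21}<\ell-2$. An unmarked frame has only unmarked
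constituents, so the merger criterion gives (i).

(ii) {\it A square $Q$ of side $2\Lambda$ receives at most $\nu$
terrace points, and at most $\tau$ flags fall in frames contained in
$Q$.} The first number is Poisson distributed with mean $O(\tau^{16})$.
While it is at most $\nu$, the unmarked frames in $Q$ have total area
at most $\nu\ell^2$, by (i). The number of flags is therefore dominated
by a Poisson variable of mean
\begin{equation}
\epsilon\nu\ell^2\tau^2=O(\tau^{-21}).
\label{flag}
\end{equation}

(iii) {\it Marked frames contained in $Q$ advance at most $C\xi\tau^6$
times in all.} Here we use the fact that a finite kink speed limits the
speed of a step~\cite{ks,ds}. Choose one of the flags in (ii) and one
direction, say north. Follow the frame containing that flag for as long
as it lies in $Q$. Call a northward advance {\it quick} if the next one
occurs within a time $w$, with no merger at the first advance or
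between the two.

Just after an advance without merger, the northernmost row contains
exactly one site of $A$. The next northward advance occurs at a rate no
greater than the number $X$ of such sites. Stop counting at that
advance, at a merger, or on exit from $Q$. Let $Y$ count the first site
together with those added to the row by points with $u\le1$. After a
time $v$ we have $\langle Y\rangle\le1+2\Lambda v$. Any other site
added to the row needs two neighbors in $A$, and its northern neighbor
is not in $A$. It must therefore join two runs of occupied sites in the
row or extend one run. There are at most $Y$ runs, and fewer than $Y$
joinings in total. An extension has exactly two neighbors in $A$, so
extensions occur at a total rate of at most $2Y/\epsilon$. Hence
$\langle X\rangle\le2(1+v/\epsilon)(1+2\Lambda v)$. Whatever the past,
an advance is quick with probability at most
\begin{equation}
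2w(1+w/\epsilon)(1+2\Lambda w)=O(\tau^{-2})<\tfrac12 .
\end{equation}

Every merger within $Q$ brings at least one further birth into the
frame, so there are at most $\nu$ of them. The advances that are not
quick thus number at most $\tau^2/w+\nu+1$. If the frame made
$m=\lceil8\tau^2/w\rceil=\lceil8\xi\tau^5\rceil$ northward advances,
more than $3m/4$ of these would be quick. By the Azuma--Hoeffding
inequality this has probability at most $e^{-m/8}$. Summing over four
directions and at most $\tau$ flags gives (iii).

(iv) {\it Every frame has $\phi<\Lambda$.} Consider the sum of $\phi$
over the frames contained in $Q$. A frame that is still unmarked
contributes at most $\ell$. So does an unmarked frame at the moment it
is flagged or absorbed by a marked one. Each such contribution can be
charged to a different birth in $Q$, and the rest of the sum comes from
the advances counted in (iii). The sum is therefore at most
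$\nu\ell+C\xi\tau^6<\Lambda-2$, and the merger criterion gives (iv).

Now consider the origin at time $ns_-$, just before the erasure. For
each $k$ with $n\le k\le d$, take the removal that brought the origin
to depth $k$. Unless it occurred at a terrace point, some neighbor had
reached depth $k$ earlier. Continuing backwards, we arrive at a terrace
point that brought a site to depth $k$. By Eq.~(\ref{dom}) the whole
path lies in $A$, and hence in the frame of the origin. By (iv) this
frame lies in a fixed square of side $2\Lambda$. Different values of
$k$ give different terrace points, so (ii) implies $d-n+1\le\nu$.
Moreover, $d\ge n$ requires the origin to be in a frame. An unmarked
frame needs a birth within a distance $\ell$, which has probability
$O(\epsilon\ell^2\tau^2)=O(\tau^{-38})$. A marked frame needs a flag,
which has probability $O(\tau^{-21})$ by Eq.~(\ref{flag}). Multiplying
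by $\nu$ proves Eq.~(\ref{early}).

The two bounds confine the free surface to adjacent layers. Let
$n_*=\lfloor s_-/(13\ln\tau)\rfloor$, and suppose that
$ns_+\le s\le(n+1)s_+$ with $0\le n<n_*$. Then $s\le(n+2)s_-$. Let
$\tilde d$ be the element of $\{n,n+1\}$ nearest to $d(s)$. Since
depths only increase, Eqs.~(\ref{late}) and (\ref{early}) give
$\langle|d-\tilde d|\rangle\le C/\ln^2\tau$. The distribution of
$\tilde d$ is exactly $p^{\rm L}(\langle\tilde d\rangle)$, so that of
$d$ is within $4\langle|d-\tilde d|\rangle$ of
$p^{\rm L}(\langle d\rangle)$. At $s=n_*s_+$ the mean depth exceeds
$\tau/(14\ln\tau)$. The free model therefore satisfies
Eq.~(\ref{low}) with $\theta=\langle d\rangle$ and $K=0$.

It remains to restore the constant supply of etchant and the migration.
Denote the free model by primes and use its mean depth $\theta$ as the
clock. Its removal rates become $r'_x/\mu$, where
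$\mu(\theta)=\langle r'_x\rangle\ge\epsilon$. The removal rates of the
full model are $r_xc_x$, where $c_x$ is the average of $1/\bar r_y$
over the square centered on $x$, and $\bar r_y$ is the average of $r$
over the square centered on $y$. Couple the models by making their
removals at each site simultaneous at the smaller of the two rates, and
let $\Delta={\rm Prob}[d_x\ne d'_x]$. At most 12 migration moves
involve a given column, so
\begin{equation}
d\Delta/d\theta\le\langle|r_xc_x-r'_x/\mu|\rangle+12D .
\end{equation}
Each $r_x$ depends on five columns and lies between $\epsilon$ and
$\epsilon^{-3}$. The first term is therefore at most
$K(\Delta+\langle|\bar r'_y-\mu|\rangle)$. By Eq.~(\ref{cone}), with
$s\le\theta/\epsilon$, the covariances of the $r'_x$ are summable
uniformly in $N$, so $\langle|\bar r'_y-\mu|\rangle\le K/L$. Gronwall's
inequality now gives $\Delta\le K(1/L+D)$. The two depth distributions
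differ by at most $2\Delta$, which completes the proof of
Eqs.~(\ref{low}) and (\ref{main}).

Several consequences follow. Both ingredients identified by Kaneko
{\it et al.} are needed in the limit considered. Without the barrier,
$T_2=T_1$ and the Poisson regime closes. Without selectivity, that
regime extends to all $T<T_2$. Indeed, each site of the square is
chosen with probability at least $\epsilon^4/L^2$, so Eq.~(\ref{mid})
also holds with $L^2\rho$ replaced by $1-\epsilon^4$, which vanishes at
$\epsilon=1$. In addition, Eq.~(\ref{T12}) shows that $T_1$ increases
with $F$. A larger flux at fixed temperature can thus carry the surface
from the Poisson regime into the re-entrant one, which is the trend
observed at $460^\circ$C~\cite{kaneko}.

These results are asymptotic and are not a fit to GaAs. They require
strong selectivity and a large search range, so they do not cover the
value $L=3$ of Ref.~\cite{kaneko} or predict the measured width of the
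intermediate regime. They concern the layer coverages and the kinematic
intensity; oscillations of the step density have not been treated. The
stack moves are needed only in the intermediate regime, and only the
low-temperature estimate is uniform in the size of the substrate.

In conclusion, we have proved that an atomistic etching model passes
from ideal layer-by-layer removal to Poisson removal and back as the
temperature is lowered, with the boundaries given by
Eq.~(\ref{T12}). In the re-entrant regime the layers are kept in step
by the exponential growth of vacancy islands, while the finite speed of
kinks keeps deep pits from spreading. For a sufficiently large search
range and slow migration, the number of nearly undamped oscillations is
at least of order $\ln(1/\epsilon)/\ln\ln(1/\epsilon)$, and so
increases without bound with the selectivity of the etchant.

\end{document}
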